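\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\nvec}{{\bf n}}
\newcommand{\pvec}{{\bf p}}
\newcommand{\qvec}{{\bf q}}
\newcommand{\rvec}{{\bf r}}
\newcommand{\svec}{{\bf s}}
\newcommand{\tvec}{{\bf t}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\jhat}{\boldsymbol{\hat\jmath}}
\newcommand{\Rcal}{{\cal R}}
\newcommand{\Emin}{E_{\rm min}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Energy bounds for reflection-symmetric topologies from boundary bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nematic liquid crystal in a rectangular prism can be modelled by a
unit-vector field tangent to the faces. For reflection-symmetric
topologies, Majumdar, Robbins and Zyskin bounded the infimum of the
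one-constant energy above and below in terms of the wrapping numbers.
We give a short, self-contained proof of both bounds. The upper bound,
which is the difficult half, comes from one construction that applies
to every topology and uses only M\"obius transformations and a single
Lipschitz map of the sphere. For nonconformal topologies it improves
the original constant by a factor of three.
\end{abstract}

\section{Introduction}

A liquid crystal cell with corners can hold several stable
configurations, a property that is exploited in bistable displays. In
a simple model the cell is a polyhedron, and the molecular orientation
is a unit-vector field, tangent to the faces and continuous except at
the vertices. Such fields fall into infinitely many homotopy classes,
and one asks how the least elastic energy depends on the class.

The classes were determined by Robbins and Zyskin \cite{rz}, and the
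first energy bounds are due to Majumdar, Robbins and Zyskin
\cite{mrz04a,mrz04b}. In \cite{mrz06} these authors considered the
reflection-symmetric topologies in a rectangular prism with shortest
edge $L_z$ and diagonal $L$. Writing $W=\sum_\sigma|w_\sigma|$, where
the $w_\sigma$ are the eight wrapping numbers, their result is
\begin{equation}\label{eq:main}
4\pi L_z W\ \le\ \Emin\ \le\ 36\pi L W.
\end{equation}
The lower bound \cite[Theorem 3.1]{mrz06} is for all
reflection-symmetric topologies. The upper bound
\cite[Theorem 5.1]{mrz06} is for the nonconformal ones, in which
wrapping numbers of both signs occur.

Most of the work in \cite{mrz06} goes into the upper bound. The
conformal topologies are characterised, the invariants of a family of
rational functions are computed, and a rational representative is
selected in each of four cases. An antianalytic disk is then joined to
it across an interpolating annulus. Two later papers go further. In
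\cite{mrz08} the symmetry assumption is removed, at the cost of an
unspecified constant. In \cite{mrz09} a formula is given for the
infimum of the associated two-dimensional energy, using combinatorial
group theory and representatives that are alternately conformal and
anticonformal. That result is finer than (\ref{eq:main}), and its proof
is considerably longer.

Here we prove (\ref{eq:main}), with $12$ in place of $36$, by a direct
argument. The wrapping numbers are a signed sum of one octant and at
most $(W+1)/2$ hemispheres. Each hemisphere is realised by a M\"obius
transformation on a small half-disk at the boundary. The resulting map
is discontinuous, but composition with a fixed map of the sphere, whose
Lipschitz constant is close to one, removes all the jumps at once. No
rational representatives, case distinctions or interpolation estimates
are needed, and no result of the papers above is assumed.

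Several ingredients are not new. The lower bound rests, as in
\cite{mrz06}, on the comparison of energy with area \cite{bcl}. We only
shorten the argument, using test functions supported in the octants as
in \cite{mrz08}, and avoid the density theorem of \cite{mrz04a}. The
radial extension from a spherical triangle to the prism is from
\cite{mrz04b}. Changing a degree by inserting a concentrated sphere, or
bubble, is a classical device \cite{bc,al} (see \cite[Section 3]{fi}
for a recent use), and half-bubbles are familiar from free boundary
problems. The map that removes the jumps is a normalised form of soft
thresholding \cite{dj}. Our contribution is the decomposition into
hemispheres and its realisation by these means.

Section~\ref{sec:top} defines the invariants, and
Section~\ref{sec:lower} proves the lower bound. The decomposition is
given in Section~\ref{sec:hemi} and the upper bound in
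Section~\ref{sec:upper}. Section~\ref{sec:disc} compares the estimates
with finer ones.

\section{Reflection-symmetric topologies}\label{sec:top}

Let $P$ be the prism $0\le r_j\le L_j$, $j=x,y,z$, with its vertices
removed. We assume $L_x\ge L_y\ge L_z$ and put
$L=(L_x^2+L_y^2+L_z^2)^{1/2}$. A {\it configuration} is a continuous map
$\nvec:P\to S^2$ with $n_j=0$ on both faces normal to $\jhat$.

Let $\Gamma_j$ be the great circle $\{s_j=0\}$, oriented as the
boundary of the hemisphere $\{s_j>0\}$, and let $\Gamma$ be the union
of the three circles. The components of $S^2-\Gamma$ are the octants
$O_\sigma=\{\svec\,|\,\sgn s_j=\sigma_j\}$, where
$\sigma\in\{\pm1\}^3$. Let $C$ be the closed positive octant. A
{\it tangent map} is a continuous map $\nu:C\to S^2$ which takes each
side $C\cap\Gamma_j$ into $\Gamma_j$. To agree with the signs of
\cite{mrz06}, we orient the target sphere by its outward normal and $C$
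by its inward normal.

A tangent map has the following homotopy invariants. The {\it edge
signs} $e_j=\pm1$ are given by $\nu(\jhat)=e_j\jhat$. The simplest
tangent map with these signs is the isometry
\[
\nu_e(\svec)=(e_xs_x,\,e_ys_y,\,e_zs_z),
\]
which covers $O_e$ with orientation $-e_xe_ye_z$. Along the side
$C\cap\Gamma_j$, traversed as part of $\partial C$, the maps $\nu$ and
$\nu_e$ trace paths in $\Gamma_j$ with the same endpoints. The {\it
kink number} $k_j$ is the winding number of the first path followed by
the reverse of the second. Since $\nu(\partial C)\subset\Gamma$, the
Brouwer degree of $\nu$ is constant on each $O_\sigma$, and its value
there is the {\it wrapping number} $w_\sigma$. The {\it trapped area}
is the signed area covered, $\Omega=\frac{\pi}{2}\sum_\sigma w_\sigma$.

These invariants satisfy the known relation \cite{rz,mrz06}
\begin{equation}\label{eq:w}
w_\sigma=-e_xe_ye_z\,\delta_{\sigma e}+c+\half\sum_j k_j\sigma_j,
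\qquad c=\frac{\Omega}{4\pi}+\frac{e_xe_ye_z}{8}.
\end{equation}
To see this, regard the octants as the 2-cells of $S^2$. The chain
$\sum_\sigma w_\sigma O_\sigma$ represents $\nu(C)$ in
$H_2(S^2,\Gamma)$. Its boundary is therefore $\nu(\partial C)$, which
equals $\nu_e(\partial C)+\sum_jk_j\Gamma_j$ in $H_1(\Gamma)$. The
chain $-e_xe_ye_z\,O_e+\sum_jk_j\{s_j>0\}$ has the same boundary, so
the two chains differ by a multiple of the whole sphere. As the
indicator function of $\{s_j>0\}$ is $\half(1+\sigma_j)$, we get
(\ref{eq:w}) for some constant $c$, and summing over $\sigma$ gives its
value. By (\ref{eq:w}), the data $(e,k,\Omega)$ and $(e,w)$ determine
each other.

For a vertex $\vvec$ of the prism, let $\Rcal_\vvec$ be the product of
midplane reflections which takes the origin to $\vvec$. A configuration
$\nvec$ gives tangent maps
\[
\nu^\vvec_r(\svec)=\nvec(\Rcal_\vvec(r\svec)),\qquad 0<r<L_z,
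\]
whose invariants do not depend on $r$. We say that $\nvec$ has the {\it
reflection-symmetric topology} $(e,k,\Omega)$ if these invariants equal
$(e,k,\Omega)$ at all eight vertices. (In \cite{mrz06} each vertex has
its own orientation, so the condition is written with alternating
signs.) The topology is {\it nonconformal} if some $w_\sigma$ is
positive and some other is negative. Throughout,
$W=\sum_\sigma|w_\sigma|$.

\section{Lower bound for the energy}\label{sec:lower}

The one-constant energy of a configuration, with the elastic constant
set to one, and the Dirichlet energy of a tangent map are
\[
E(\nvec)=\int_P|\nabla\nvec|^2\,dV,\qquad
D(\nu)=\int_C|\nabla\nu|^2\,dA.
\]
Let $\Emin(e,k,\Omega)$ be the infimum of $E$ over the configurations
in $H^1$ with reflection-symmetric topology $(e,k,\Omega)$.

\begin{thm}\label{thm:lower}
For every reflection-symmetric topology,
\[
\Emin(e,k,\Omega)\ge4\pi L_zW.
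\]
\end{thm}

\begin{proof}
Let $\nu$ be a tangent map in $H^1$, and let $\phi:S^2\to[-1,1]$ be
smooth and zero near $\Gamma$. Then
\begin{equation}\label{eq:deg}
\int_C\phi(\nu)\det d\nu\,dA=\sum_\sigma w_\sigma\int_{O_\sigma}\phi\,dA.
\end{equation}
For smooth maps this is the usual integral formula for the degree. In
general, extend $\nu$ to $S^2$ by reflection, mollify and normalise.
The resulting smooth maps converge to $\nu$ uniformly and in $H^1$.
They need not be tangent, but on the support of $\phi$ their degrees
are eventually those of $\nu$, so (\ref{eq:deg}) passes to the limit.

Since $2|\det d\nu|\le|\nabla\nu|^2$, the left side of (\ref{eq:deg})
is at most $D(\nu)/2$. Letting $\phi$ tend to $\sgn w_\sigma$ on each
octant $O_\sigma$, which has area $\pi/2$, we obtain
\begin{equation}\label{eq:Dlower}
D(\nu)\ge\pi W.
\end{equation}

Now let $\nvec\in H^1$ have the given topology. The open balls of
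radius $L_z/2$ about the vertices are disjoint, and
$\nu^\vvec_r\in H^1$ for almost every $r$. Using polar coordinates in
each ball and discarding the radial derivative,
\[
E(\nvec)\ge\sum_\vvec\int_0^{L_z/2}D(\nu_r^\vvec)\,dr
\ge8\cdot\frac{L_z}{2}\cdot\pi W.\qedhere
\]
\end{proof}

\section{Decomposition into hemispheres}\label{sec:hemi}

By a {\it hemisphere} we mean one of the six sets $\{\pm s_j>0\}$. For
a hemisphere $H$, let $\chi_H(\sigma)$ be $1$ if $O_\sigma\subset H$
and $0$ otherwise.

\begin{prop}\label{prop:hemi}
For every reflection-symmetric topology there are hemispheres
$H_1,\ldots,H_N$, not necessarily distinct, and signs
$\eta_1,\ldots,\eta_N$ such that
\begin{equation}\label{eq:hemi}
w_\sigma=-e_xe_ye_z\,\delta_{\sigma e}+\sum_{i=1}^N\eta_i\,\chi_{H_i}(\sigma)
\qquad\text{and}\qquad 2N\le W+1.
\end{equation}
\end{prop}

\begin{proof}
Let $u_\sigma=w_\sigma+e_xe_ye_z\delta_{\sigma e}$, so that
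$2u_\sigma=2c+k\cdot\sigma$ by (\ref{eq:w}). Put
\[
K=\sum_j|k_j|,\qquad N=\max(K,\,2|c|).
\]
As $u_\sigma$ is an integer, $2c$, $K$ and $N$ are integers of the same
parity. Adding cancelling pairs where necessary, we can therefore write
$2c$ as a sum of exactly $N$ terms $\pm1$, and $k\cdot\sigma$ as a sum
of exactly $N$ terms $\pm\sigma_j$. Pairing them off expresses $u$ as a
sum of $N$ functions $\half(\pm1\pm\sigma_j)$. Each of these is
$\pm\chi_H$ for a hemisphere $H$.

It remains to bound $N$. First,
$\sum_\sigma|u_\sigma|\ge|\sum_\sigma u_\sigma|=8|c|$. Next, choose
$\tau\in\{\pm1\}^3$ with $k\cdot\tau=K$, and let $A$ consist of $\tau$
and the three triples that differ from it in one place. The elements of
$A$ add up to $2\tau$, and their negatives are the other four triples.
Hence
\[
\sum_\sigma|u_\sigma|\ge\sum_{\sigma\in A}(u_\sigma-u_{-\sigma})
=\sum_{\sigma\in A}k\cdot\sigma=2K.
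\]
Thus $2N\le\sum_\sigma|u_\sigma|\le W+1$.
\end{proof}

\section{Upper bound for the energy}\label{sec:upper}

We construct a tangent map which covers the octant and the hemispheres
in (\ref{eq:hemi}) once each.

\medskip\noindent{\it The collapsing map.}
Fix $0<\epsilon<1/\sqrt3$ and put $\lambda=(1-\sqrt3\,\epsilon)^{-1}$.
Define $T:S^2\to S^2$ by
\[
T(\svec)=\frac{\tvec(\svec)}{|\tvec(\svec)|},\qquad
t_j(\svec)=\sgn(s_j)\max(|s_j|-\epsilon,\,0).
\]
The map $\tvec$ is 1-Lipschitz, and
$|\tvec(\svec)|\ge1-\sqrt3\,\epsilon$. The following properties can be
read off from the formula.
\begin{enumerate}
\item[(i)] $T$ is $\lambda$-Lipschitz and maps each $\Gamma_j$ into
itself.
\item[(ii)] For each of the six poles $\pvec=\pm\jhat$, $T$ equals
$\pvec$ on the cap $U(\pvec)=\{\svec\,|\,|\svec-\pvec|<\epsilon\}$.
\item[(iii)] The centre $\svec_\sigma=\sigma/\sqrt3$ of $O_\sigma$ is
its own unique preimage under $T$. Near it,
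$T(\svec)=(\svec-\epsilon\sigma)/|\svec-\epsilon\sigma|$, so
$dT(\svec_\sigma)$ is $\lambda$ times the identity.
\end{enumerate}
By (ii) and (iii), no centre lies in any of the caps.

\medskip\noindent{\it The bubbles.}
For each $i$, let $\Gamma_j$ be the circle bounding $H_i$, let
${\bf a}_i$ be an endpoint of the side $C\cap\Gamma_j$, and let
$\pvec_i=\nu_e({\bf a}_i)$. Thus $\pvec_i$ is a pole on $\Gamma_j$.
Choose a closed disk $\Delta_i\subset U({\bf a}_i)$, centred at a point
$\qvec_i$ of this side and missing the other two coordinate circles.
Taking the centres distinct and the radii small, we make the $N$ disks
disjoint. The set $B_i=\Delta_i\cap C$ is a half-disk with its diameter
on $\Gamma_j$, and $\nu_e(B_i)\subset U(\pvec_i)$.

Two orthogonal transformations take $\qvec_i$ to $-\pvec_i$ and
$\{s_j>0\}$ to $H_i$, one with each determinant. Choose the one whose
restriction to $C$ has orientation $\eta_i$. Follow it by the dilation
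$\zeta\mapsto\rho\zeta$, $\rho>0$, where $\zeta$ is a stereographic
coordinate equal to $0$ at $-\pvec_i$ and $\infty$ at $\pvec_i$. The
dilation preserves orientation, and it preserves $\Gamma_j$ and $H_i$
because $\pm\pvec_i\in\Gamma_j$. Call the composite $M_i$. We fix $\rho$
so large that $M_i$ maps the complement of the interior of $\Delta_i$
into $U(\pvec_i)$.

\medskip\noindent{\it The representative.}
Define
\begin{equation}\label{eq:nu}
\nu=T\circ\mu,\qquad
\mu=\begin{cases}
M_i&\text{on }B_i,\quad 1\le i\le N,\\
\nu_e&\text{on the rest of }C.
\end{cases}
\end{equation}
The map $\mu$ jumps across the semicircle bounding $B_i$. Near this
semicircle, however, both $M_i$ and $\nu_e$ take values in
$U(\pvec_i)$, so $\nu$ is constant there by (ii). Hence $\nu$ is
Lipschitz. By (i) and (ii), it is a tangent map with edge signs $e$.

By (iii), the preimages of $\svec_\sigma$ under $\nu$ are its preimages
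under $\mu$, with the same orientations. Outside the half-disks there
is one, of orientation $-e_xe_ye_z$, if $\sigma=e$, and otherwise none.
In $B_i$ there is one, of orientation $\eta_i$, if
$O_\sigma\subset H_i$, and otherwise none. The wrapping numbers of
$\nu$ are therefore those in (\ref{eq:hemi}). By (\ref{eq:w}), $\nu$
has the prescribed invariants $(e,k,\Omega)$.

On each piece in (\ref{eq:nu}), $\mu$ is injective and either conformal
or anticonformal, so its energy is twice the area of its image. That
area is at most $2\pi$ for each half-disk and at most $\pi/2$ for the
remaining piece. From (i),
\begin{equation}\label{eq:Dupper}
D(\nu)\le\lambda^2\pi(1+4N).
\end{equation}

\begin{thm}\label{thm:upper}
For every reflection-symmetric topology,
\[
\Emin(e,k,\Omega)\le4\pi L\,(2W+3).
\]
If the topology is nonconformal, then $\Emin(e,k,\Omega)\le12\pi LW$.
\end{thm}

\begin{proof}
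On $R=\{\rvec\in P\,|\,r_j\le L_j/2\}$ put
$\nvec(\rvec)=\nu(\rvec/|\rvec|)$, and extend $\nvec$ to $P$ by
requiring $\nvec\circ\Rcal_\vvec=\nvec$ for all $\vvec$. This is a
locally Lipschitz configuration with $\nu_r^\vvec=\nu$ for small $r$,
so its topology is $(e,k,\Omega)$. On $R$ we have
$|\nabla\nvec|^2=|\nabla\nu|^2/|\rvec|^2$ and $|\rvec|\le L/2$. By
(\ref{eq:Dupper}) and Proposition~\ref{prop:hemi},
\[
E(\nvec)\le8\cdot\frac L2\,D(\nu)\le4\pi L\lambda^2(2W+3).
\]
Letting $\epsilon\to0$, so that $\lambda\to1$, gives the first bound.

Since $2c$ is an integer, $\sum_\sigma w_\sigma=8c-e_xe_ye_z$ is odd,
and hence so is $W$. A nonconformal topology has $W\ge2$. It thus has
$W\ge3$, and $2W+3\le3W$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:lower} and~\ref{thm:upper} contain (\ref{eq:main}).
For nonconformal topologies they reduce the ratio of the two bounds
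from $9L/L_z$ to $(2+3/W)L/L_z$. For the other topologies the ratio
$L/L_z$ is known, through rational representatives
\cite{mrz04b,mrz06}. The existence of those representatives is a
separate statement, which we have neither used nor reproved.

The gap between (\ref{eq:Dlower}) and (\ref{eq:Dupper}) comes from
octants that are covered with both orientations in (\ref{eq:hemi}).
When there are none, $W=1+4N$ and the infimum of $D$ is exactly
$\pi W$. For example, take $e=(1,1,1)$ and a single bubble covering
$\{s_x<0\}$ with $\eta_1=1$. This topology is nonconformal, with
$k=(-1,0,0)$, and the infimum is $5\pi$. (The formula as stated in
Section~1 of \cite{mrz09} gives $7\pi$ here, so it appears to need
adjustment when a kink number vanishes.) In general we make no claim
that (\ref{eq:Dupper}) is sharp, and finer estimates call for the
nonabelian invariants of \cite{mrz09}.

\end{document}
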